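# The Optimal SINR of Linear-Quantized Precoding in Massive MIMO Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massive MIMO transmitters can save power by passing the output of a linear precoder through low-resolution digital-to-analog converters (DACs). For Rayleigh fading, Wu, Ma, Liu, and Swindlehurst showed that regularized zero-forcing (RZF) is asymptotically the best precoder among those that reshape the singular values of the channel. This paper removes that restriction. We allow every precoder that is real-affine in the data and in any number of dither symbols, with arbitrary dependence on the channel. We determine the largest signal-to-interference-plus-noise ratio (SINR) that can be given to all users in the large-system limit. The answer is a single-letter formula, valid for quantizers with polygonal cells when there are at least two antennas per user. For the uniform quantizer, RZF is globally optimal at every resolution and every antenna-user ratio above one. For constant envelope quantizers it is not: a biased, widely linear precoder beats it by an unbounded factor. We also obtain the limiting symbol error probability (SEP) of the precoders that approach the optimum.

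**Index Terms.** Massive MIMO, quantized precoding, converse, widely linear precoding, random matrix theory.

## I. Introduction

A massive MIMO base station needs a pair of DACs for each antenna, so coarse converters are an attractive way to cut cost and power. Each antenna can then emit only finitely many values. In *traditional quantized precoding*, the real and imaginary parts are quantized separately. In *quantized constant envelope (QCE) precoding*, the amplitude is fixed and the phase is quantized.

A cheap way to use either alphabet is *linear-quantized precoding*, which multiplies the data by a channel-dependent matrix and quantizes the result. This paper determines the best SINR that this architecture can deliver.

### A. Related Work

*1) Linear-quantized precoding:* Jacobsson et al. [3] posed the problem of finding the best linear-quantized precoder. Because of its difficulty, they analyzed quantized versions of classical precoders instead. One-bit zero-forcing was studied through the Bussgang decomposition in [4].

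The closest work is [1]. For a channel $H=UDV^{\mathsf H}$, it rigorously derives the limiting SINR and SEP of the precoders $Vf(D)^{\mathsf T}U^{\mathsf H}$, and proves that RZF is the best of them. Zhang and Xu [2] added finite-size error bounds for the same class.

Designs outside this class include widely linear and higher-rank precoders [5] and dithered precoders [6], with gains reported for finite systems. We know of no earlier converse that matches achievability over all channel-dependent precoding matrices.

*2) Nonlinear precoding:* Sharp asymptotics for convex relaxation followed by one-bit quantization were obtained in [7], [8] for real-valued models. Those schemes solve an optimization problem for each data vector and lie outside our class.

*3) Proof techniques:* A related converse holds for two-layer autoencoders with Gaussian sources [9]. Here the source is discrete and the decoder is a random channel. Gaussian equivalence theorems such as [10] require nearly orthogonal weights, which a converse cannot assume.

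We borrow the head-tail splitting of threshold functions from [11], Gaussian replacement from [12], and the removal of global correlations by conditioning from [13]. Our use of unitary invariance follows [1].

### B. Our Contributions

1. *Asymptotic model:* We introduce biased, weighted RZF precoders and prove that each user sees an additive Gaussian noise channel in the limit (Theorem 1).
2. *Converse:* We bound the SINR of every affine precoder, with no assumption on its rank, sparsity, conditioning, or dependence on the channel (Theorem 2).
3. *Optimal linear-quantized precoder:* The two bounds meet (Theorem 3). This extends [1, Theorem 4] from the spectral class to all affine precoders. The optimal value in [1] remains optimal for uniform quantizers (Corollary 1), and is exceeded by an unbounded factor for QCE precoding (Corollary 2).

### C. Organization and Notations

Sections II and III give the model and preliminaries. Sections IV and V state the results, and Section VI gives an example. The main proofs are in the appendices.

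We identify $\mathbb C^d$ with $\mathbb R^{2d}$. Traces, transposes, and the Frobenius and nuclear norms $\|\cdot\|_F$, $\|\cdot\|_*$ refer to the real form of a matrix. The operator norm is $\|\cdot\|$, and $j^2=-1$. The letter $C$ denotes constants independent of the dimensions and of the scheme.

## II. System Model and Problem Formulation

### A. Linear-Quantized Precoding

A base station with $N$ antennas serves $K$ users through $y=Hx+n$. Let $u$ consist of the $K$ data symbols $s$ followed by any finite number of dither symbols. We transmit

$$x=\eta\,q(b+Pu+P'\bar u),\qquad \mathbb E\|x\|^2\le NP_T. \tag{1}$$

The quantizer $q$ acts entrywise and $\eta>0$ is deterministic. The bias $b$ and the matrices $P,P'$ are arbitrary measurable functions of $H$.

User $k$ may subtract an offset $\mu_k(H)$, which gives $\tilde y_k=y_k-\mu_k(H)$. As in [1], with expectations over all the randomness,

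$$\mathrm{SINR}_k=\frac{|\mathbb E\,\bar s_k\tilde y_k|^2}{\mathbb E|\tilde y_k|^2-|\mathbb E\,\bar s_k\tilde y_k|^2},\qquad \frac1{1+\mathrm{SINR}_k}=\min_{\beta\in\mathbb C}\mathbb E|\beta\tilde y_k-s_k|^2. \tag{2}$$

We seek the limit of

$$\zeta_N=\sup_{\text{schemes}}\ \min_k\ \mathrm{SINR}_k .$$

The schemes of [1] have no dither, $b=0$, $P'=0$, $\mu=0$, and $P=Vf(D)^{\mathsf T}U^{\mathsf H}$.

### B. Assumptions

**Assumption 1.** The entries of $H$ are i.i.d. $\mathcal{CN}(0,1/N)$, and $n\sim\mathcal{CN}(0,\sigma^2I)$ with $\sigma>0$. The entries of $u$ are i.i.d. uniform on a fixed finite set $\mathcal S$, with $\mathbb Eu_1=\mathbb Eu_1^2=0$ and $\mathbb E|u_1|^2=1$. These three objects are independent, and $N/K\to\gamma\in(1,\infty)$.

**Assumption 2.** The function $q$ never vanishes. There are affine maps $\ell_1,\dots,\ell_{n_q}:\mathbb C\to\mathbb R$ such that $q(z)$ depends only on the signs, in $\{-,0,+\}$, of the $\ell_t(z)$.

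Assumption 1 covers square QAM and PSK with at least three points. Assumption 2 covers both quantizers of [1]:

- $q_{\rm I}$ rounds the real and imaginary parts separately to an even number $\sqrt L$ of equally spaced, symmetric levels.
- $q_{\rm CE}$ rounds to the nearest of the points $e^{j(2l-1)\pi/L}$, where $L\ge4$ is even.

Write $q_{\max}=\max|q|$ and $\rho=\sigma^2/P_T$, and let $Z\sim\mathcal{CN}(0,1)$. The optimal value $\zeta_{\rm RZF}$ in [1, Theorem 4] is the positive root of

$$\gamma=\phi^*\zeta+\frac{\zeta}{1+\zeta},\qquad \phi^*=(1+\rho)\inf_{\alpha>0}\frac{\mathbb E|q(\alpha Z)|^2}{|\mathbb E\,\bar Zq(\alpha Z)|^2}-1. \tag{3}$$

### C. Heuristic Analysis via Bussgang Decomposition

The usual heuristic treats each DAC input as Gaussian and the distortion as uncorrelated across antennas. Both steps can fail for (1). A row of $P$ may be dominated by a few discrete symbols, and many rows may be nearly parallel. The main task of the converse is to show that neither effect helps.

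## III. Preliminaries

### A. Operating Points of a Quantizer

An *operating point* $\theta=(\theta_0,\theta_1,\theta_2)\in\mathbb C^3$ describes a possibly degenerate Gaussian input to one quantizer. Decompose the output orthogonally:

$$X_\theta=q(\theta_0+\theta_1Z+\theta_2\bar Z)=c_0+c_1Z+c_2\bar Z+d. \tag{4}$$

Here $c_0=\mathbb EX_\theta$, $c_1=\mathbb E\bar ZX_\theta$, and $c_2=\mathbb EZX_\theta$. Put

$$D_\theta=\mathbb E|d|^2,\qquad \Phi_\theta=D_\theta+\rho\,\mathbb E|X_\theta|^2>0.$$

Let $\zeta(\theta)$ be the unique nonnegative root of

$$\gamma|c_1|^2=\Phi_\theta\,\zeta+\big(|c_1|^2+|c_2|^2\big)\frac{\zeta}{1+\zeta},\qquad\text{and set}\qquad \zeta^\star=\sup_{\theta\in\mathbb C^3}\zeta(\theta)\le\frac\gamma\rho. \tag{5}$$

In real form, $\mathsf z=\sqrt2Z$ is standard Gaussian in $\mathbb R^2$. The input is $\theta_0+\Theta\mathsf z$ and the linear part of the output is $G_\theta\mathsf z$, for real $2\times2$ matrices $\Theta$ and $G_\theta$. The singular values of $G_\theta$ are $\big||c_1|\pm|c_2|\big|/\sqrt2$, so

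$$\|G_\theta\|_F^2=|c_1|^2+|c_2|^2,\qquad \|G_\theta\|_*^2=2\max\{|c_1|^2,|c_2|^2\}. \tag{6}$$

Call $\theta$ *normalized* if $G_\theta$ is nonzero, symmetric, and positive semidefinite. Then $c_1\ge|c_2|$ and $\operatorname{tr}G_\theta=\sqrt2c_1$. By polar decomposition, an orthogonal change of $\mathsf z$ normalizes any $\theta$ with $G_\theta\ne0$, without decreasing $\zeta(\theta)$.

### B. Standard Estimates

Let $F=\sqrt{N/K}\,H$. Its $i$th column has real form $F_i=[f_i,\mathsf Jf_i]\in\mathbb R^{2K\times2}$, where $f_i\sim\mathcal N(0,I/2K)$ and $\mathsf J$ is multiplication by $j$. We use the following facts; see [14] for the first three.

**(F1)** $\|F\|$ has bounded moments, and $\|F\|\le C$ with probability $1-o(1)$.

**(F2)** Let $B$ be a deterministic complex diagonal matrix with $\|B\|\le C$, and let $\bar\beta=K^{-1}\sum_k|B_{kk}|^2$. With probability $1-o(1)$, uniformly in $B$, every entry of $F^{\mathsf H}B^{\mathsf H}BF-\bar\beta I$ has modulus at most $N^{-2/5}$. This is Bernstein's inequality with a union bound.

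**(F3)** A $\lambda$-Lipschitz function of a standard Gaussian vector has variance at most $C\lambda^2$. It deviates from its mean by $t$ with probability at most $2e^{-t^2/C\lambda^2}$.

**(F4)** (Esseen [15].) For independent real $Y_l$ with symmetrizations $\tilde Y_l$, and $h>0$,

$$\sup_x\ \mathbb P\Big(x\le\sum_lY_l\le x+h\Big)\le Ch\Big(\sum_l\mathbb E\min\{\tilde Y_l^2,h^2\}\Big)^{-1/2}.$$

## IV. Asymptotic Analysis

### A. Asymptotic Model

Fix a normalized $\theta$, and put $\zeta=\zeta(\theta)$, $m=1/(1+\zeta)$, and $G=G_\theta$. Define

$$T=\frac{2(1-m)}{\gamma}\frac{G}{\operatorname{tr}G},\qquad m_2=\frac{m^2}{1-\frac\gamma2\operatorname{tr}T^2}.$$

Suppose that $T\prec I$. This holds if $\gamma>2(1-m)$ or if $c_2=0$. Define

$$W=m^{-1}T(I-T)^{-1},\qquad Q=\Big(I+\sum_iF_iWF_i^{\mathsf T}\Big)^{-1}. \tag{7}$$

The *biased, weighted RZF* scheme is

$$\mathsf z_i=\sqrt{2/m_2}\,(I-T)^{-1}F_i^{\mathsf T}Qs,\qquad x_i=\eta\,q(\theta_0+\Theta\mathsf z_i),\qquad \mu=\eta c_0H\mathbf 1, \tag{8}$$

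where $\eta$ meets the power constraint with equality. For $q_{\rm I}$ or $q_{\rm CE}$ and $\theta=(0,\alpha,0)$, we have $c_0=c_2=0$, and (8) is ordinary RZF.

**Theorem 1 (Asymptotic Model).** *Under Assumptions 1 and 2, scheme (8) gives all users the same performance, and $\mathrm{SINR}_k\to\zeta(\theta)$. For a deterministic sequence $\beta_N$,*

$$(s_k,\beta_N\tilde y_k)\xrightarrow{d}\big(s_k,\ s_k+\zeta(\theta)^{-1/2}Z\big),$$

*with $Z$ independent of $s_k$. The SEP of nearest-neighbor detection converges to that of this scalar channel.*

*Proof.* See Appendix A. ∎

### B. Converse

**Theorem 2 (Converse).** *Let Assumptions 1 and 2 hold. Let $\zeta>0$ and $m=1/(1+\zeta)$. Suppose that either*

- *(a) $\zeta\ge\zeta^\star$ and $\gamma>2(1-m)$, or*
- *(b) $\Phi_\theta\ge(\gamma/\zeta-m)\|G_\theta\|_F^2$ for every $\theta$.*

*Then, uniformly over all schemes (1) and all offsets,*

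$$\frac1K\sum_{k=1}^K\frac1{1+\mathrm{SINR}_k}\ge m-o(1).$$

*Proof.* See Appendix B. ∎

## V. Optimal Linear-Quantized Precoding

### A. The Optimal SINR

**Theorem 3.** *Let Assumptions 1 and 2 hold, and suppose that $\gamma>2\zeta^\star/(1+\zeta^\star)$. This is automatic when $\gamma\ge2$. Then*

$$\lim_{N\to\infty}\zeta_N=\zeta^\star,$$

*and the schemes (8) approach this value.*

*Proof.* Apply Theorem 2(a) with $\zeta\downarrow\zeta^\star$ to get $\limsup\zeta_N\le\zeta^\star$. Every normalized $\theta$ has $\operatorname{tr}T<1$, so Theorem 1 gives $\liminf\zeta_N\ge\zeta(\theta)$. Take the supremum over $\theta$. ∎

**Remark 1.** For $q_{\rm I}$ and $q_{\rm CE}$, restricting (5) to $\theta=(0,\alpha,0)$ gives (3). The only additional freedoms that matter are a bias and a noncircular input, and they can be the same at every antenna. Dither, sparse rows, and correlated distortion give no further gain.

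### B. Example: Traditional Quantized Precoding

**Corollary 1.** *For $q=q_{\rm I}$ of any resolution, including one bit, and every $\gamma>1$,*

$$\lim_{N\to\infty}\zeta_N=\zeta^\star=\zeta_{\rm RZF}.$$

*In particular, RZF is asymptotically optimal among all matrices $P(H)$.*

*Proof.* See Appendix C. ∎

### C. Example: QCE Precoding

For $q_{\rm CE}$, we have $|\mathbb E\bar Zq(\alpha Z)|\le\mathbb E|Z|=\sqrt\pi/2$. Hence $\phi^*\ge4/\pi-1$, and $\zeta_{\rm RZF}<3.7\gamma$ for every $L$ and $\rho$. The true optimum has no such ceiling.

**Corollary 2.** *Let $q=q_{\rm CE}$ and $\gamma\ge2$. If $\omega=\pi/L+\sqrt\rho\le1/16$, then*

$$\zeta^\star\ge\frac{\gamma-2}{25\,\omega}.$$

*If the users may not subtract offsets, the same SINR bound is asymptotically achievable with $\omega=\pi/L+\sqrt{\rho+2/\gamma}$, provided this is at most $1/16$.*

*Proof.* See Appendix D. ∎

The scheme applies a small phase modulation around a fixed carrier. It gives up one real dimension per antenna in exchange for a nearly linear quantizer.

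## VI. Numerical Example

The constants in Corollary 2 are conservative. Take $L=32$, $\rho=10^{-3}$, and the input $1+j\xi/3$ with $\xi\sim\mathcal N(0,1)$. Summing Gaussian integrals over the cells gives $|\mathbb E\xi X_\theta|\approx0.2920$ and $D_\theta\approx0.00690$, while $\phi^*\approx0.2786$. The table evaluates (3) and (5); it is not a simulation.

| $\gamma$ | 4 | 8 | 16 |
|---|---|---|---|
| $\zeta_{\rm RZF}$ | 11.1 | 25.3 | 53.9 |
| $\zeta(\theta)$ | 11.6 | 32.7 | 75.7 |

## VII. Conclusion

We determined the optimal SINR over all affine precoders followed by quantization. Three questions remain open:

- the optimum for general quantizers when $\gamma\le2\zeta^\star/(1+\zeta^\star)$;
- whether RZF is optimal for QCE precoding under the restriction $b=0$, $P'=0$;
- a converse for the SEP, which a second-moment bound does not provide.

## Appendix A: Proof of Theorem 1

Drop the subscript $\theta$, and put $\tau=\gamma c_1/(\zeta\sqrt{m_2})$. By (5), (6), and $1-m=m\zeta$,

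$$1-\frac\gamma2\operatorname{tr}T^2=m\Big(1+\frac{\Phi\zeta^2}{\gamma c_1^2}\Big).$$

Thus $m_2>0$ and

$$m_2+\gamma\Phi/\tau^2=m. \tag{9}$$

Write $q(\theta_0+\Theta\mathsf z)=c_0+G\mathsf z+d(\mathsf z)$. Let $X=x/\eta$ and $\mathbf d=(d(\mathsf z_i))_i$. Since $G(I-T)^{-1}=\gamma(\operatorname{tr}G)W/2\zeta$, we have the exact identity

$$v:=\tau^{-1}F(X-c_0\mathbf 1)=(I-Q)s+\tau^{-1}F\mathbf d. \tag{10}$$

**Step 1: The resolvent.** Let $Q_{-i}$ omit the $i$th term in (7), and put $\hat m_t=\operatorname{tr}Q^t/2K$. For $t=1,2$, the traces of $Q^t$ and $Q_{-i}^t$ differ by $O(1)$, and $\operatorname{tr}(Q_{-i}^t\mathsf J)=0$. The Hanson–Wright inequality [14] gives $F_i^{\mathsf T}Q_{-i}^tF_i=\hat m_tI+o_P(1)$, uniformly in $i$. The identity

$$F_i^{\mathsf T}Q=(I+F_i^{\mathsf T}Q_{-i}F_iW)^{-1}F_i^{\mathsf T}Q_{-i}$$

then gives $F_i^{\mathsf T}Q^tF_i=\hat m_t(I+\hat m_1W)^{-t}+o_P(1)$.

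Taking traces in $Q^{t-1}-Q^t=\sum_iQ^{t-1}F_iWF_i^{\mathsf T}Q$ yields

$$\hat m_{t-1}-\hat m_t=\frac\gamma2\,\hat m_t\operatorname{tr}\big[W(I+\hat m_1W)^{-t}\big]+o_P(1).$$

For $t=1$, the left side decreases and the right side increases in $\hat m_1$, and they agree at $m$. So $\hat m_1\to m$. The case $t=2$ now gives $\hat m_2\to m_2$.

Consequently, the blocks $\Lambda_i=m_2^{-1/2}(I-T)^{-1}F_i^{\mathsf T}Q$ satisfy $\max_i\|\Lambda_i\Lambda_i^{\mathsf T}-I\|\to0$ in probability. Their stack has bounded operator norm with probability $1-o(1)$.

**Step 2: Gaussian inputs.** For unitary $V$, the map $(F,s)\mapsto(VF,Vs)$ fixes $X$ and sends $v$ to $Vv$. So the law of $(s^{\mathsf H}v,\|v\|,\|X\|)$ given $s$ depends only on $\|s\|$. To study it, replace $\sqrt2s$ by $\varrho g$, where $g$ is standard Gaussian and $\varrho=\sqrt2\|s\|/\|g\|\to1$.

Put $\hat\Lambda_i=(\Lambda_i\Lambda_i^{\mathsf T})^{-1/2}\Lambda_i$ and $\hat{\mathsf z}_i=\hat\Lambda_ig$. Given $F$, each $\hat{\mathsf z}_i$ is standard Gaussian, and $\mathsf z_i=M_i\hat{\mathsf z}_i$ with $\max_i\|M_i-I\|\to0$.

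By Assumption 2, $d$ is continuous almost everywhere and has at most linear growth. Dominated convergence gives

$$\mathbb E\sup_{\|M-I\|\le\delta}|d(M\mathsf z)-d(\mathsf z)|^2\to0\qquad(\delta\to0).$$

Hence $\sum_i|d(\mathsf z_i)-d(\hat{\mathsf z}_i)|^2=o_P(N)$. The same argument for the bounded function $q(\theta_0+\Theta\,\cdot)$ gives $\mathbb E\|X\|^2/N\to\mathbb E|X_\theta|^2$.

**Step 3: The distortion.** Approximate $d$ in Gaussian $L^2$ by a Lipschitz function $d'$ orthogonal to all affine functions. Its Hermite expansion starts in degree two, so

$$\big|\mathbb E_g\,\overline{d'(\hat{\mathsf z}_i)}\,d'(\hat{\mathsf z}_{i'})\big|\le\|\hat\Lambda_i\hat\Lambda_{i'}^{\mathsf T}\|^2\,\mathbb E|d'|^2.$$

These bounds sum to $O(N)$. By (F2), the vector $\mathbf d'=(d'(\hat{\mathsf z}_i))_i$ satisfies $\mathbb E_g\|F\mathbf d'\|^2=N\mathbb E|d'|^2+o_P(N)$.

Let $M$ and $w$ depend only on $F$, with $\|M\|=O_P(1)$ and $\|w\|^2=O_P(N)$. The three terms of $F\mathbf d'+Mg+w$ are orthogonal in $L^2(g)$, and the norm of their sum is $O_P(1)$-Lipschitz in $g$. Apply (F3) and then let $d'\to d$:

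$$\|F\mathbf d+Mg+w\|^2=ND+\|M\|_F^2+\|w\|^2+o_P(N). \tag{11}$$

By (10) and Step 1, for every $\lambda\in\mathbb C$,

$$\|v-\lambda s\|^2/K\to|1-m-\lambda|^2+m_2-m^2+\gamma D/\tau^2.$$

So $s^{\mathsf H}v/K\to1-m$. The component $v^\perp$ orthogonal to $s$ satisfies $\|v^\perp\|^2/K\to m_2-m^2+\gamma D/\tau^2$.

**Step 4: The scalar channel.** Return to the discrete $s$. Given $s$, the law of $v$ is invariant under the unitaries that fix $s$. So $v^\perp$ has a uniform direction in $s^\perp$, independent of its length. Since $|s_k|/\|s\|\to0$, its $k$th entry is asymptotically circular Gaussian and independent of $s_k$.

Now $r=\tilde y/(\eta\tau\sqrt{K/N})$ equals $v$ plus independent noise whose variance tends to $\gamma\rho\,\mathbb E|X_\theta|^2/\tau^2$. By (9),

$$(s_k,r_k)\xrightarrow{d}\big(s_k,\ (1-m)s_k+\sqrt{m(1-m)}\,Z\big).$$

Divide by $1-m$ to get the stated limit. The SEP converges because the decision boundaries are null sets.

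Finally, the users are exchangeable, so $\mathbb E|v_k|^2=\mathbb E\|v\|^2/K$ and $\mathbb E\bar s_kv_k=\mathbb Es^{\mathsf H}v/K$. Since $\|v\|^2/K\le C\|F\|^2$, (F1) gives convergence of these moments. Thus $\mathrm{SINR}_k\to(1-m)/m=\zeta$. ∎

## Appendix B: Proof of Theorem 2

Fix $\epsilon\in(0,1)$. Constants $C_\epsilon$ may depend on $\epsilon$. All $o(\cdot)$ terms are for fixed $\epsilon$ and are uniform in the scheme.

Let $\mathcal W$ be the set of matrices $m^{-1}T(I-T)^{-1}$, where:

- in case (a), $T$ ranges over the $2\times2$ positive semidefinite matrices of trace $2(1-m)/\gamma$;
- in case (b), $T=(1-m)I/\gamma$.

In both cases $\mathcal W$ is compact, and every $W\in\mathcal W$ satisfies

$$\operatorname{tr}\big[mW(I+mW)^{-1}\big]=2(1-m)/\gamma. \tag{12}$$

### A. Auxiliary Lemmas

**Lemma 1.** *Let $(p_a)$ be a finite probability vector. Let $G_a$ be real matrices of a common size with $G_aG_a^{\mathsf T}=G_{\theta_a}G_{\theta_a}^{\mathsf T}$ for operating points $\theta_a$. Then $\bar G=\sum_ap_aG_a$ equals $W^{1/2}Y$ for some $W\in\mathcal W$ and some $Y$ with*

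$$\|Y\|_F^2\le\sum_ap_a\big(\Phi_{\theta_a}+\|G_a-\bar G\|_F^2\big). \tag{13}$$

*Proof.* Put $\|G\|_\circ=\|G\|_*/\sqrt2$ in case (a), and $\|G\|_\circ=\|G\|_F$ in case (b). In both cases,

$$\Phi_\theta\ge(\gamma/\zeta)\|G_\theta\|_\circ^2-m\|G_\theta\|_F^2.$$

In case (a), this follows from (5) and (6), applied to $\theta$ and to the point with $\theta_1,\theta_2$ exchanged.

Use $m\le1$ and the convexity of $\|\cdot\|_\circ^2$. The right side of (13) is at least

$$\sum_ap_a\big(\Phi_{\theta_a}+m\|G_a\|_F^2\big)-m\|\bar G\|_F^2\ \ge\ (\gamma/\zeta)\|\bar G\|_\circ^2-m\|\bar G\|_F^2.$$

We may assume $\bar G\neq0$. In case (a), choose $T$ proportional to $(\bar G\bar G^{\mathsf T})^{1/2}$. In both cases set $Y=W^{-1/2}\bar G$, inverting on the range. Since $W^{-1}=m(T^{-1}-I)$ there, $\|Y\|_F^2$ equals the last expression. ∎

**Lemma 2.** *Fix an integer $J'$, and let $B,\bar\beta$ be as in (F2). With probability $1-o(1)$, uniformly in $B$,*

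$$\big\|BF(W^{1/2}Y+S)-I/\sqrt2\big\|_F^2+(\bar\beta+\epsilon)\|Y\|_F^2\ge K(m-\epsilon).$$

*This holds simultaneously for all block diagonal $W$ with blocks $W_i\in\mathcal W$, all $Y\in\mathbb R^{2N\times2K}$, and all $S$ with at most $J'$ nonzero entries per row, each of modulus at most $q_{\max}$.*

*Proof.* Put $\tilde B=B/\sqrt{\bar\beta+\epsilon}$ and $Q=(I+\tilde BFWF^{\mathsf T}\tilde B^{\mathsf T})^{-1}$. With $R=I/\sqrt2-BFS$, the minimum over $Y$ is

$$\operatorname{tr}(R^{\mathsf T}QR)\ge\Psi(F):=\tfrac12\operatorname{tr}Q-\sqrt2\operatorname{tr}(QBFS).$$

Fix $W$ and $S$. We first bound $\mathbb E\operatorname{tr}Q$, using

$$\operatorname{tr}Q=2K-2N+\operatorname{tr}\big(I+W^{1/2}F^{\mathsf T}\tilde B^{\mathsf T}\tilde BFW^{1/2}\big)^{-1}.$$

The expectation is convex, nonincreasing, and symmetric in the numbers $|\tilde B_{kk}|^2$, whose average is at most one. So it is at least its value at $\tilde B=I$.

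For $\tilde B=I$, let $Q_{-i}$ omit antenna $i$. Then

$$2K-\operatorname{tr}Q=\sum_i\operatorname{tr}\big[M_i(I+M_i)^{-1}\big],\qquad M_i=W_i^{1/2}F_i^{\mathsf T}Q_{-i}F_iW_i^{1/2}.$$

Write $\bar m=\mathbb E\operatorname{tr}Q/2K$. We have

$$\mathbb EM_i=(\mathbb E\operatorname{tr}Q_{-i}/2K)\,W_i\preceq(\bar m+1/K)W_i.$$

The map $M\mapsto\operatorname{tr}[M(I+M)^{-1}]$ is concave and increasing. If $\bar m+1/K\le m$, Jensen's inequality and (12) therefore give $1-\bar m\le N(1-m)/(K\gamma)$. In either case $\bar m\ge m-o(1)$.

Let $F^\flat$ be the Frobenius projection of $F$ onto the complex matrices of operator norm at most $C$, with $C$ as in (F1). The second term of $\Psi(F^\flat)$ is odd in $F$. Hence $\mathbb E\Psi(F^\flat)\ge K(m-o(1))$.

Since $\|S\|_F^2\le CJ'N$, the map $F\mapsto\Psi(F^\flat)$ is $O(\sqrt N)$-Lipschitz. The entries of $F$ have variance $1/K$, so (F3) gives

$$\mathbb P\big(\Psi(F^\flat)<K(m-\epsilon/2)\big)\le e^{-\Omega(N^2)}.$$

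There are $e^{O(N\log N)}$ possible supports for $S$. On each, $\Psi(F^\flat)/K$ is $O(1)$-Lipschitz in the $O(N)$ free entries of $(W,S)$, for the maximum norm. A union bound over a net of size $e^{O(N\log N)}$, together with (F1), finishes the proof. ∎

Write $\mathsf u=\sqrt2u$, so that each $\mathsf u_l\in\mathbb R^2$ has identity covariance. A *hybrid* is a vector $z$ of independent blocks $z_l\in\mathbb R^2$, each distributed either as $\mathsf u_l$ or as a standard Gaussian.

**Lemma 3.** *There is a constant $C_\epsilon$ with the following property. For every integer $J\ge C_\epsilon$ and every function $X(z)=q(b+\Lambda z)$, there are a set $\mathcal J$ of at most $n_qJ$ blocks, called the head, and a function*

$$\tilde X(z)=\sum_{r\le C_\epsilon}\alpha_r(z_{\mathcal J})\,e^{j\langle v_r,z\rangle}$$

*such that $\|X-\tilde X\|_{L^2}\le\epsilon$ for every hybrid. Here $|\alpha_r|\le q_{\max}$, each $v_r$ vanishes on $\mathcal J$, $\|v_r\|\le C_\epsilon$, and $\max_l|v_{r,l}|\le C_\epsilon J^{-1/2}$.*

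*Proof.* Write $\ell_t(b+\Lambda z)=\lambda_{t0}+\sum_l\langle\lambda_{tl},z_l\rangle$. Let $\lambda_t^*$ be the $J$th largest of the $|\lambda_{tl}|$, $l\ge1$, padding with zeros if necessary. Let $\mathcal J$ consist of all $l$ with $|\lambda_{tl}|>\lambda_t^*$ for some $t$.

If $\lambda_t^*=0$, then $\ell_t$ depends only on the head. Otherwise put

$$\sigma_t^2=\sum_l\min\{|\lambda_{tl}|,\lambda_t^*\}^2\ge J(\lambda_t^*)^2.$$

Then $\ell_t/\sigma_t$ is a function of the head plus $\langle w_t,z\rangle$. Here $w_t$ vanishes on $\mathcal J$, $\|w_t\|\le1$, and $\max_l|w_{tl}|\le J^{-1/2}$.

For either kind of block, the Paley–Zygmund inequality shows that the symmetrization of $\langle\lambda_{tl},z_l\rangle$ has modulus at least $|\lambda_{tl}|$ with probability at least $1/C$. For $\delta\ge J^{-1/2}$, (F4) therefore gives

$$\mathbb P(|\ell_t|\le\delta\sigma_t)\le C\delta.$$

Expand $X$ in products of indicators of the signs of the $\ell_t$. When $\lambda_t^*>0$, replace the indicators of $+,0,-$ by $h(\ell_t/\sigma_t)$, $0$, and $1-h(\ell_t/\sigma_t)$. Here $h$ rises linearly from $0$ at $-\delta$ to $1$ at $\delta$. This changes $X$ with probability at most $C\delta$.

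For each head value, the result is a $C/\delta$-Lipschitz function of the variables $\langle w_t,z\rangle$, bounded by $q_{\max}$. By Chebyshev's inequality, these variables leave the cube of half-width $\delta^{-1/2}$ with probability at most $n_q\delta$.

Extend the function periodically from that cube by reflection. A Fejér mean whose order depends only on $\delta$ and $q$ approximates it uniformly within $\delta$. The mean and its coefficients are bounded by $q_{\max}$. This gives $\tilde X$ with squared error at most $C\delta$. Take $\delta=\epsilon^2/C$. ∎

Next, fix a real linear isometry $\iota_0$ from $L^2(\mathsf u_1)$ into Gaussian $L^2(\mathbb R^2)$ that sends $1$ to $1$ and the two coordinate functions to the two coordinate functions. It exists because these three functions are orthonormal in both spaces. Extend it complex-linearly.

**Lemma 4.** *If $\iota$ is a tensor power of $\iota_0$ and $g$ is standard Gaussian, then*

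$$\big\|\iota e^{j\langle v,\mathsf u\rangle}-e^{j\langle v,g\rangle}\big\|_{L^2}^2\le C\sum_l|v_l|^3.$$

*Proof.* For one block of either kind, $e^{j\langle v_l,z_l\rangle}=1+j\langle v_l,z_l\rangle+R$, where

$$\|R\|_{L^2}\le C|v_l|^2,\qquad \mathbb ER=-|v_l|^2/2+O(|v_l|^3).$$

So the unit vectors $\iota_0e^{j\langle v_l,\mathsf u_l\rangle}$ and $e^{j\langle v_l,g_l\rangle}$ have inner product $1+O(|v_l|^3)$. Inner products multiply over blocks, and $|1-\prod a_l|\le\sum|1-a_l|$ when all $|a_l|\le1$. ∎

### B. Main Proof of Theorem 2

**Step 1: Reduction to a fixed channel.** The minimizers $\beta_k$ in (2) are deterministic and satisfy $|\beta_k|\le1/\sigma$. Also $\eta\le\sqrt{P_T}/\min|q|$. Thus $B=\eta\sqrt{K/N}\operatorname{diag}(\beta_k)$ has $\|B\|\le C$.

Let $X=x/\eta$. The power constraint gives $\sigma^2\sum_k|\beta_k|^2\ge\rho\bar\beta\,\mathbb E\|X\|^2$. The best offset removes the conditional mean, so

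$$\sum_k\frac1{1+\mathrm{SINR}_k}\ge\mathbb E_H\,\mathcal E,\qquad \mathcal E=\mathbb E_u\|BF(X-\mathbb E_uX)-s\|^2+\rho\bar\beta\,\mathbb E_u\|X\|^2. \tag{14}$$

Choose $J=J(\epsilon)$ so large that, for the functions in Lemma 3, the $L^2$ errors from Lemma 4 sum to at most $\epsilon/q_{\max}$. This is possible because $\sum_l|v_{r,l}|^3\le C_\epsilon J^{-1/2}$.

Fix a channel for which (F1), (F2), and Lemma 2 with $J'=2n_qJ$ hold. Since $\mathcal E\ge0$ always, it suffices to prove for such channels that

$$\mathcal E\ge Km-C\epsilon N-o(N). \tag{15}$$

**Step 2: Transfer to Gaussian space.** Apply Lemma 3 to each $X_i$, obtaining a head $\mathcal J_i$ and a function $\tilde X_i$. Let $\mathcal I$ be the set of blocks that belong to more than $N^{1/8}$ heads. Then $|\mathcal I|\le C_\epsilon N^{7/8}$.

Let $z$ be the hybrid that is discrete on $\mathcal I$ and equals a Gaussian vector $g$ elsewhere. Let $\iota$ act as the identity on the blocks in $\mathcal I$ and as $\iota_0$ on the others. It preserves inner products, constants, and linear functions. So $\mathcal E$ is unchanged when $X$ and $s$ are replaced by $\iota X$ and $\iota s=[I\ \,0]z/\sqrt2$.

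Put $\mathcal J_i'=\mathcal J_i\setminus\mathcal I$. For each value $a$ of $\mathsf u_{\mathcal J_i'}$, let $p_a$ be its probability and let $\chi_a=\iota\mathbf 1\{\mathsf u_{\mathcal J_i'}=a\}$. These functions of $g_{\mathcal J_i'}$ satisfy

$$\sum_a\chi_a=1,\qquad \mathbb E\chi_a=p_a,\qquad \mathbb E\chi_a\chi_{a'}=p_a\mathbf 1\{a=a'\}. \tag{16}$$

Let $z^a$ be $z$ with the blocks in $\mathcal J_i'$ set to $a$, and define

$$f^\circ=\sum_a\chi_a\,f(z^a).$$

By (16), $f\mapsto f^\circ$ is an isometry on $L^2$ of the hybrid that is discrete exactly on $\mathcal I\cup\mathcal J_i$. Lemma 3 gives $\|\iota X_i-\iota\tilde X_i\|_{L^2}\le\epsilon$ and $\|X_i^\circ-\tilde X_i^\circ\|_{L^2}\le\epsilon$. Lemma 4 and the choice of $J$ give $\|\iota\tilde X_i-\tilde X_i^\circ\|_{L^2}\le\epsilon$.

Up to relabeling, the $\chi_a$ come from a finite list determined by $\epsilon$. Trigonometric polynomials are dense in Gaussian $L^2$. Approximating each $\chi_a$ in $\tilde X_i^\circ$, we obtain

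$$\hat X_i=\sum_{r\le C_\epsilon}\alpha_{ir}(z_{\mathcal I})\,e^{j\langle v_{ir},g\rangle},\qquad |\alpha_{ir}|,\ \|v_{ir}\|\le C_\epsilon,$$

with

$$\|\iota X_i-X_i^\circ\|_{L^2}\le3\epsilon,\qquad \|X_i^\circ-\hat X_i\|_{L^2}\le2\epsilon. \tag{17}$$

**Step 3: Decorrelating the distortion.** The matrix $M=\sum_{i,r}v_{ir}v_{ir}^{\mathsf T}$ has trace at most $C_\epsilon N$. Let $U$ be the span of its eigenvectors with eigenvalue above $N^{1/4}$. Let $\Pi_U$ and $\Pi$ be the projections onto $U$ and $U^\perp$ in the space of $g$. Then

$$\dim U\le C_\epsilon N^{3/4},\qquad \sum_{i,r,i',r'}\langle v_{ir},\Pi v_{i'r'}\rangle^2=\|\Pi M\|_F^2\le C_\epsilon N^{5/4}. \tag{18}$$

Condition on $\mathcal G=\sigma(z_{\mathcal I},\Pi_Ug)$. Decompose any $f$ orthogonally as

$$f=\mathbb E[f\mid\mathcal G]+\mathsf Lf+\mathsf Nf,$$

where $\mathsf Lf$ is the conditional projection onto linear functions of $\Pi g$.

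For $t=\langle v,\Pi v'\rangle$, the conditional inner product of $\mathsf Ne^{j\langle v,g\rangle}$ and $\mathsf Ne^{j\langle v',g\rangle}$ has modulus

$$e^{-(\|\Pi v\|^2+\|\Pi v'\|^2)/2}\,(e^t-1-t)\le t^2/2.$$

By (F2) and (18),

$$\mathbb E\|BF\,\mathsf N\hat X\|^2=\bar\beta\sum_i\mathbb E|\mathsf N\hat X_i|^2+O\big(N^{5/4-2/5}\big). \tag{19}$$

**Step 4: Separating the heads from $U$.** Let $\mathcal K_i$ be the coordinate subspace of $\mathcal J_i'$, with projection $\Pi_i$. Each block outside $\mathcal I$ lies in at most $N^{1/8}$ heads, so

$$\sum_i\|\Pi_U\Pi_i\|_F^2\le N^{1/8}\dim U\le C_\epsilon N^{7/8}.$$

Hence all but $o(N)$ antennas satisfy $\|\Pi_U\Pi_i\|\le N^{-1/32}$. Call these antennas good.

For good $i$, there is an orthogonal $O_i$ with $O_i\mathcal K_i\subset U^\perp$ and $\|O_i-I\|=o(1)$. To construct it, take an orthonormal eigenbasis $(e_l)$ of $\Pi_i\Pi_U\Pi_i$ on $\mathcal K_i$. The spaces $\operatorname{span}(\Pi_Ue_l,\Pi e_l)$ are mutually orthogonal. Rotate each $e_l$ within its space onto the direction $\Pi e_l$.

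Define $X_i^\bullet(z_{\mathcal I},g)=X_i^\circ(z_{\mathcal I},O_i^{\mathsf T}g)$ for good $i$, and $X_i^\bullet=0$ otherwise. The rotation changes $\hat X_i$ by $o(1)$ in $L^2$. So (17) gives

$$\mathbb E\|\iota X-X^\bullet\|^2+\mathbb E\|\iota X-\hat X\|^2\le C\epsilon^2N+o(N). \tag{20}$$

**Step 5: One antenna.** Fix a good $i$ and work conditionally on $\mathcal G$. The vector $\xi=(O_i^{\mathsf T}g)_{\mathcal J_i'}$ is standard Gaussian and linear in $\Pi g$. We have

$$X_i^\bullet=\sum_a\chi_a(\xi)\,q(V_a),$$

where each $V_a$ is an affine function of the other blocks of $O_i^{\mathsf T}g$. The $V_a$ are conditionally Gaussian. They are jointly independent of $\xi$, because $O_i\mathcal K_i\subset U^\perp$.

Let $\theta_a$ be an operating point whose input has the conditional law of $V_a$. Then

$$q(V_a)=c_{0,a}+G_a\Pi g+d_a,\qquad G_aG_a^{\mathsf T}=G_{\theta_a}G_{\theta_a}^{\mathsf T},\qquad \mathbb E[|d_a|^2\mid\mathcal G]=D_{\theta_a}.$$

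Here $G_a=G_a\Pi$, and both $G_a\Pi g$ and $d_a$ are functions of $V_a$. With $\bar G=\sum_ap_aG_a$,

$$X_i^\bullet=\sum_a\chi_ac_{0,a}+\bar G\Pi g+\sum_a\chi_a\big[(G_a-\bar G)\Pi g+d_a\big].$$

By independence and (16), the last sum is orthogonal to all functions of $\xi$ and to all linear functions of $\Pi g$. Its conditional energy is $\sum_ap_a(\|G_a-\bar G\|_F^2+D_{\theta_a})$.

The first sum is a function of $\xi$ with $L^2$ norm at most $q_{\max}$. Its linear part is $S_iO_i^{\mathsf T}g$, where $S_i$ is supported on $\mathcal J_i'$ and $\|S_i\|_F\le q_{\max}$. Also, by (16),

$$\mathbb E[|X_i^\bullet|^2\mid\mathcal G]=\sum_ap_a\mathbb E|X_{\theta_a}|^2.$$

Lemma 1 now provides $W_i\in\mathcal W$ and $Y_i$ with $\|Y_i\|_F\le C$ such that

$$\mathsf LX_i^\bullet=\big(W_i^{1/2}Y_i+S_iO_i^{\mathsf T}\big)g,\qquad \|Y_i\|_F^2\le\mathbb E\big[|\mathsf NX_i^\bullet|^2+\rho|X_i^\bullet|^2\,\big|\,\mathcal G\big]. \tag{21}$$

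For the remaining antennas, take $Y_i=S_i=0$ and any $W_i\in\mathcal W$. Extend all these coefficient matrices by zero on $\mathcal I$.

**Step 6: Conclusion.** By orthogonality,

$$\mathcal E\ge\mathbb E\|BF\,\mathsf L\iota X-\mathsf L\iota s\|^2+\mathbb E\|BF\,\mathsf N\iota X\|^2+\rho\bar\beta\,\mathbb E\|\iota X\|^2.$$

All vectors here have $L^2$ norm at most $C\sqrt N$, and $\|BF\|\le C$. By (20), interchanging $\iota X$, $\hat X$, and $X^\bullet$ therefore costs at most $C\epsilon N+o(N)$.

The coefficient matrix of $\mathsf L\iota s$ differs from $[I\ \,0]/\sqrt2$ by at most $2|\mathcal I|+\dim U=o(N)$ in squared Frobenius norm. Also $\sum_i\|S_iO_i^{\mathsf T}-S_i\|_F^2=o(N)$. Using (19) and (21),

$$\mathcal E\ge\mathbb E\Big[\big\|BF(W^{1/2}Y+S)-[I\ \,0]/\sqrt2\big\|_F^2+\bar\beta\|Y\|_F^2\Big]-C\epsilon N-o(N).$$

Discard the dither columns, and apply Lemma 2 for each value of the conditioning variables. Since $\|Y\|_F^2\le CN$, this proves (15). Let $N\to\infty$ and then $\epsilon\to0$ in (14). ∎

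## Appendix C: Proof of Corollary 1

Let $\nu=\sqrt L$ and $\mathcal L=\{k-(\nu+1)/2:1\le k\le\nu\}$. For $\xi\sim\mathcal N(0,1)$ with density $\varphi$, define

$$\mathcal D(c,\Delta)=\mathbb E\operatorname{dist}^2(\xi,\,c+\Delta\mathcal L).$$

**Lemma 5.** *$\inf_{c\in\mathbb R,\,\Delta>0}\mathcal D(c,\Delta)=\inf_{\Delta>0}\mathcal D(0,\Delta)$.*

*Proof.* Poisson summation gives, for every $x$,

$$\sum_{k\in\mathbb Z}\varphi(x+k\Delta)\le M(\Delta):=\sum_{k\in\mathbb Z}\varphi(k\Delta)=\frac{1+R(\Delta)}{\Delta},\qquad R(\Delta)=2\sum_{k\ge1}e^{-2\pi^2k^2/\Delta^2}.$$

The function $M$ is decreasing and bounds the density of $\xi$ modulo $\Delta$. Hence, for $\Delta\ge\Delta_0$,

$$\mathcal D(c,\Delta)\ge\frac1{12M(\Delta_0)^2}. \tag{22}$$

Moreover, $\mathcal D$ is even in $c$, and

$$\partial_c^2\mathcal D=2-2\Delta\sum_t\varphi(c+t),$$

where $t$ ranges over the $\nu-1$ midpoints of $\Delta\mathcal L$. It suffices to find $\Delta_0$ such that this derivative is nonnegative for $\Delta\le\Delta_0$, and such that the bound (22) exceeds some $\mathcal D(0,\Delta_1)$.

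For $\nu=2$, take $\Delta_0=\sqrt{2\pi}$. Convexity is immediate. The bound (22) exceeds $0.44$, while $\mathcal D(0,2\sqrt{2/\pi})=1-2/\pi<0.37$.

For $\nu\ge4$, take $\Delta_0=\sqrt{10/\nu}$. The interval $[-\nu\Delta/2,\nu\Delta/2]$ contains at least $\nu$ points of the infinite progression through the $c+t$. At least one is absent from the sum, so

$$\Delta\sum_t\varphi(c+t)\le1+R(\Delta)-\Delta\varphi(\nu\Delta/2).$$

For $\Delta\le\Delta_0$, we have

$$R(\Delta)\le2.01e^{-2\pi^2/\Delta^2}\le\frac{\Delta}{\sqrt{2\pi}}e^{-12.5/\Delta^2}\le\Delta\varphi(\nu\Delta/2).$$

The middle inequality uses $e^x\ge2\sqrt x$ with $x=7.2/\Delta^2$. This proves convexity. Since $R(\Delta_0)<0.001$, the bound (22) exceeds $0.83/\nu$.

Finally, take $\Delta_1=\sqrt{6/\nu}$. The largest level $a$ satisfies $a^2\ge\max\{27/8,\ 1.5(\nu-2)\}$. Therefore

$$\mathcal D(0,\Delta_1)\le\frac{M(\Delta_1)\Delta_1^3}{12}+\mathbb E(|\xi|-a)_+^2\le\frac{0.501}{\nu}+\frac{4\varphi(a)}{a^3}\le\frac{0.501}\nu+0.26e^{-0.75(\nu-2)}<\frac{0.75}\nu.\qquad∎$$

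Write $1-\kappa$ for the infimum in Lemma 5. Let $V$ be the real or imaginary part of $X_\theta$, and suppose it is not constant. It is a function of a single standard normal $\xi$, and its row of $G_\theta$ has norm $|\mathbb EV\xi|$.

The best affine estimate of $\xi$ from $V$ has error $1-(\mathbb EV\xi)^2/\operatorname{var}V$. It takes values in a set $c+\Delta\mathcal L$. Hence $(\mathbb EV\xi)^2\le\kappa\operatorname{var}V$. Summing over the two parts gives $\|G_\theta\|_F^2\le\kappa\operatorname{var}X_\theta$, and so

$$\Phi_\theta\ge(1+\rho)\operatorname{var}X_\theta-\|G_\theta\|_F^2\ge\Big(\frac{1+\rho}\kappa-1\Big)\|G_\theta\|_F^2.$$

Rounding $\xi$ to $\Delta\mathcal L$ is, up to scale, the quantizer applied to a zero-mean input. By Lemma 5, the ratio $\kappa$ is therefore approached at points $\theta=(0,\alpha,0)$. Thus $(1+\rho)/\kappa-1=\phi^*$.

Comparing (5) with (3) gives $\zeta^\star=\zeta_{\rm RZF}$. Theorem 2(b) applies with $\zeta=\zeta_{\rm RZF}$, since then $\gamma/\zeta-m=\phi^*$. Theorem 1 at $\theta=(0,\alpha,0)$, where $c_2=0$, gives the matching lower bound for every $\gamma>1$. ∎

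## Appendix D: Proof of Corollary 2

Use the input $w=1+j\sqrt\omega\,\xi$, with $\xi=\sqrt2\operatorname{Re}Z$. We have

$$\big|q_{\rm CE}(w)-w/|w|\big|\le\pi/L,\qquad \big|w/|w|-w\big|\le\omega\xi^2/2.$$

Therefore

$$\|X_\theta-w\|_{L^2}\le\varepsilon_0:=\frac{\sqrt3}{2}\,\omega+\frac\pi L.$$

Let $a=|\mathbb E\xi X_\theta|$. Since $\varepsilon_0+\sqrt\rho\le1.867\omega$ and $\omega\le1/16$,

$$a\ge\sqrt\omega-\varepsilon_0\ge0.533\sqrt\omega,\qquad \Phi_\theta\le\varepsilon_0^2+\rho\le3.5\omega^2.$$

Here $|c_1|^2=|c_2|^2=a^2/2$. So (5) gives

$$\zeta(\theta)\ge\frac{(\gamma-2)a^2}{2\Phi_\theta}\ge\frac{\gamma-2}{25\,\omega}.$$

Now suppose that $\mu=0$ is required. Let $\varsigma\in\{\pm1\}^N$ be the lexicographically first minimizer of $\|F\varsigma\|$. It is a function of $F^{\mathsf H}F$.

A vertex of $\{t\in[-1,1]^N:Ft=0\}$ has at most $2K$ fractional coordinates. Rounding them independently and without bias shows that

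$$\|F\varsigma\|^2\le2K\max_i\|f_i\|^2=2K+o_P(K).$$

Normalize $\theta$, and build (8) with $\Phi_\theta$ replaced by $\Phi'=\Phi_\theta+2/\gamma$ in (5). Call the resulting root $\zeta'$. At antenna $i$, use the bias $\varsigma_i\theta_0$.

Since $q_{\rm CE}$ is odd away from its boundaries, almost everywhere

$$q(\varsigma_i\theta_0+\Theta\mathsf z)=\varsigma_ic_0+G\mathsf z+\varsigma_id(\varsigma_i\mathsf z).$$

The scheme remains unitarily equivariant, and Steps 1–3 of Appendix A apply with these signed distortion functions. Without an offset, (10) gains the term $\tau^{-1}c_0F\varsigma$, where $|c_0|\le1$.

Apply (11) with constant vector $c_0F\varsigma$, and (9) with $\Phi'$. Exchangeability and uniform integrability give

$$\limsup_{N\to\infty}\mathbb E|r_k-s_k|^2\le m_2+\frac{\gamma\Phi_\theta+2}{\tau^2}=\frac1{1+\zeta'}.$$

Thus $\liminf\mathrm{SINR}_k\ge\zeta'$. The first part of the proof, with $\rho+2/\gamma$ in place of $\rho$, bounds $\zeta'$ as claimed. ∎
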